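\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\okey}{\mathcal{O}_K}
\newcommand{\oc}{\mathcal{O}_{\mathbb{C}}}
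\newcommand{\frG}{\mathfrak{G}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\ue}{\underline{e}}
\newcommand{\uf}{\underline{f}}
\newcommand{\ul}{\underline{l}}
\newcommand{\tp}{{}^{\mathrm{t}}\!}

\begin{document}

\title[Canonical subgroups via the square of the Hasse-Witt map]{Canonical subgroups via the square of the Hasse-Witt map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and $\cG$ be a truncated Barsotti-Tate group of level $n$ over a $p$-adic discrete valuation ring. Using the square of the Hasse-Witt map, we define a number $\lambda(\cG)$ which is at most the Hodge height. We show that for $\lambda(\cG)<1/(p^{n-2}(p+1))$ there is a level $n$ canonical subgroup, and that on this whole range it is free over $\bZ/p^n\bZ$, a lower and an upper ramification subgroup, and the kernel of a Hodge-Tate map. We also determine exactly when the Frobenius kernels modulo $p^\delta$ lift compatibly for $\delta>1/(p+1)$, and construct canonical subgroups over arbitrary flat $p$-adic bases up to the Katz-Lubin bound.
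\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$, possibly $2$. Let $K$ be a complete discretely valued field over $\bQ_p$, let $\bC$ be its completed algebraic closure and let $v$ be the valuation with $v(p)=1$. For a rational number $i$, the symbol $p^i$ also denotes any element of $\bC$ of valuation $i$. Congruences of group schemes modulo $p^i$ are understood over $\oc/p^i$. We put
\[
r_n=1/(p^{n-2}(p+1)).
\]

By the theory of Katz and Lubin (\cite{Ka}), an elliptic curve over $\okey$ has a canonical cyclic subgroup of order $p^n$ precisely when its Hodge height is less than $r_n$. This subgroup lifts the kernel of the iterated Frobenius $F^n$ and consists of the $p^n$-torsion points nearest to the origin. Its Hodge-Tate map is also known (see \cite{Ye}).

In higher dimension the subject began with Abbes and Mokrane (\cite{AM}); see also \cite{Bi}, \cite{Fa}, \cite{Ti1} and \cite{Ti2}. Hattori lifted $\Ker(F^n)$ for every truncated Barsotti-Tate group over $\okey$ of Hodge height less than $r_n$ (\cite{Ha1}, and \cite{Ha2} for $p=2$). For $n\geq 2$, the other expected properties were obtained under further bounds on the Hodge height: $(p-1)/(p^n-1)$ for freeness, $p(p-1)/(p^{n+1}-1)$ for uniqueness, $(p-1)/p^n$ for the descriptions by the Hodge-Tate map and by lower ramification (\cite{Ha1}, \cite{Ha3}, \cite{Ra}), and $1/(2p^{n-1})$ for upper ramification. Over general flat $p$-adic bases, canonical subgroups were constructed by Scholze (\cite{Sc}) and recently by Nath (\cite{Na}). Nath reaches $1/(2p^{n-1})$ in general and Hattori's bound over perfectoid rings. For abelian varieties with real multiplication, Goren and Kassaei found a larger domain of existence, defined by partial Hasse invariants (\cite{GK}; see also \cite{Ha4}).

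In this paper we obtain all these properties up to the bound $r_n$. Moreover, we impose this bound on an invariant smaller than the Hodge height, which recovers the domain of Goren and Kassaei but needs no endomorphisms.

To define it, let $R$ be the tilt of $\oc$, with Frobenius $\varphi$ and valuation $v$. Choose $t\in R$ with $t^\sharp=p$, so that $R/t=\oc/p$. For a matrix $X$, let $v(X)$ be the least valuation of its entries. For a square matrix put $\nu(X)=-v(X^{-1})$, or $\nu(X)=\infty$ if $X$ is singular. If $X$ is integral, this is the largest valuation of an elementary divisor. Let $\cG$ be a truncated Barsotti-Tate group over $\okey$ of level $n$, height $h$ and dimension $d$ with $0<d<h$. Let $H$ ({\it resp.} $H^*$) be a lift to $R$ of a matrix of the Verschiebung on the Lie algebra of $\cG^\vee$ ({\it resp.} $\cG$) modulo $p$. Put $w(\cG)=\min\{1,\nu(H)\}$. If $w(\cG)<1$, put
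\[
\lambda(\cG)=\frac{\max\{\nu(H\varphi(H)),\ \nu(H^*\varphi(H^*))\}}{p+1},\qquad \eta(\cG)=v(\det H),
\]
and otherwise put $\lambda(\cG)=1$. These numbers do not depend on the choices, and
\begin{equation}\label{compare}
\frac{p}{p+1}\,w(\cG)\leq \lambda(\cG)\leq w(\cG)\leq \Hdg(\cG)=\min\{1,v(\det H)\}.
\end{equation}

For a point $x\in\cG(\oc)$, let $v(x)$ be the supremum of the $i\geq 0$ with $x\equiv 0\bmod p^i$. The lower ramification subgroup $\cG_i$ is defined by $v(x)\geq i$. The upper ramification subgroups $\cG^j$ are recalled in Subsection \ref{ram}. We write $\HT_b:\cG(\oc)\to\omega_{\cG^\vee}\otimes\oc/p^b$ for the Hodge-Tate map, which sends a character of $\cG^\vee$ to its logarithmic differential. The degree of a finite flat group scheme $\cH$ is the sum of the valuations of the elementary divisors of $\omega_\cH$. We identify a finite flat closed subgroup scheme with its group of $\oc$-valued points, and call it simply a subgroup.

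\begin{thm}\label{main}
Let $\cG$ be as above and write $\lambda,w,\eta$ for its invariants. Suppose $\lambda<r_n$. Then $\cG$ has a subgroup $\cC_n$ over $\okey$ of order $p^{nd}$ which equals $\Ker(F^n)$ modulo $p^{1-p^{n-1}w}$ and has the following properties.
\begin{enumerate}[(a)]
\item $\deg(\cG/\cC_n)=\eta(p^n-1)/(p-1)$.
\item The orthogonal $\cC_n^\bot$ for the Cartier pairing is the corresponding subgroup of $\cG^\vee$.
\item $\cC_n(\oc)\simeq(\bZ/p^n\bZ)^d$, and for $i<n$ its $p^i$-torsion is the subgroup $\cC_i$ of $\cG[p^i]$.
\item $\cC_n=\cG_i$ for
\[
\alpha:=\frac{\lambda}{p(p-1)}<i\leq\beta:=\frac{p^{1-n}-\lambda}{p-1}.
\]
\item $\cC_n=\cG^j$ for
\[
j_0:=\frac{(p^n+p^{n-1}-1)\lambda}{p-1}<j\leq j_1:=\frac{p-\lambda}{p-1}.
\]
\item $\cC_n=\Ker(\HT_b)$ for
\[
n-1+\frac{\lambda}{p-1}<b\leq\min\Bigl\{n,\ n+\frac{1}{p-1}-j_0\Bigr\}.
\]
\end{enumerate}
\end{thm}

Each of the three intervals is non-empty exactly when $\lambda<r_n$, and they contain the indices of \cite[Theorem 1.1]{Ha1}. Neither the bound nor the intervals can be enlarged (Remark \ref{sharp}). For the $g$-th power of an elliptic curve $E$ we have $\lambda=\Hdg(E)$, whereas the Hodge height is $\min\{1,g\Hdg(E)\}$. In the setting of \cite{GK}, suppose that the partial Hasse invariants have valuations $w_\tau<1$, where the Verschiebung maps the component $\sigma^{-1}\tau$ to the component $\tau$. Then $(p+1)\lambda=\max_\tau(w_\tau+pw_{\sigma^{-1}\tau})$, so $\lambda<r_1$ is their condition.

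Theorem \ref{main} has a converse (Proposition \ref{converse}). It yields an exact criterion for lifting Frobenius kernels, together with uniqueness.

\begin{thm}\label{criterion}
Let $\cG$ be as above and $\delta$ be a rational number with $1/(p+1)<\delta\leq 1$.
\begin{enumerate}
\item We have $p^{n-1}w(\cG)\leq 1-\delta$ if and only if $\cG$ has a subgroup $\cD$ with $\cD(\oc)\simeq(\bZ/p^n\bZ)^d$ such that, for $1\leq i\leq n$, the closure $\cD_i$ of $\cD(\oc)[p^i]$ equals $\Ker(F^i)$ modulo $p^\delta$. In this case $\cD=\cC_n$.
\item If $\lambda(\cG)<r_n$, then any subgroup of $\cG$ which equals $\Ker(F^n)$ modulo $p^\delta$ is $\cC_n$.
\end{enumerate}
\end{thm}

For families we prove two results.

\begin{cor}\label{rigid}
Let $\frG$ be a truncated Barsotti-Tate group of level $n$, height $h$ and dimension $d$ over an admissible formal $\okey$-scheme $\frX$, and let $G\to X$ be the generic fiber. Let $U\subseteq X$ be an admissible open subset with $\lambda(\frG_x)<r_n$ for all $x\in U$. Then the groups $\cC_n(\frG_x)$ are the fibers of a finite \'etale subgroup of $G|_U$. If $U=X$ and $\frX$ is normal, it extends to a finite locally free closed subgroup of $\frG$.
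\end{cor}

\begin{thm}\label{integral}
Let $S$ be any $p$-adically complete flat $\okey$-algebra and $\cG$ be a truncated Barsotti-Tate group of level $n$ over $S$. Suppose that some $a\in\okey$ with $v(a)<r_n$ kills the cokernel of the Verschiebung on $\Lie(\cG\otimes S/p)$. Then there is a unique chain $0=\cC_0\subseteq\cC_1\subseteq\cdots\subseteq\cC_n$ of finite locally free closed subgroups of $\cG$ such that $\cC_i/\cC_{i-1}$ is killed by $p$ and $\cC_i=\Ker(F^i)$ over $S/(p/a^{p^{i-1}})$.
\end{thm}

The hypothesis holds in particular if the Hasse invariant divides $a$. By uniqueness, the chain commutes with base change between such algebras. Theorem \ref{integral} bounds $w$ rather than $\lambda$, and we do not know an analogue for $\lambda$ over non-normal bases.

The construction at level one follows Hattori's idea of lifting the conjugate filtration to a $\varphi$-stable summand, and the shape of $\lambda$ was suggested by \cite{GK}. The new point is to run the iteration for a norm adapted to both $H$ and $H^*$. This shows that the Frobenius matrix of the summand differs from $H$ by a unit on either side. That relation controls products of two matrices, and it passes to the canonical quotient. For upper ramification we invert a chain of isogenies on a polydisc, as in \cite{Ti2}, but we estimate the isogenies in pairs and treat the last one by Kummer theory. Theorem \ref{integral} is a several-variable version of Katz's computation with the series $[p]$.

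\section{Review of Breuil-Kisin-Fargues modules and ramification}\label{review}

Our invariants, and the filtrations in Theorem \ref{main}, are compatible with extensions of $K$. Hence we may suppose that the residue field is perfect, and then $\cG=\Gamma[p^n]$ for a Barsotti-Tate group $\Gamma$ (\cite[Th\'eor\`eme 4.4]{Il}). We work over $\oc$ until Section \ref{families}. The subgroup $\cC_n$ will descend to the original ring $\okey$ by Theorem \ref{main} (d). Put $c=h-d$ and write $\lambda(\Gamma)=\lambda(\Gamma[p])$, and similarly for $w$ and $\eta$.

\subsection{Matrices}
For integral square matrices we have
\[
\max\{\nu(X),\nu(Y)\}\leq\nu(XY)\leq\nu(X)+\nu(Y).
\]
For non-singular matrices over $R$, write $X\sim Y$ if both $X^{-1}Y$ and $YX^{-1}$ are invertible over $R$. This is an equivalence relation preserved by $\varphi$. It holds if $X^{-1}(Y-X)$ and $(Y-X)X^{-1}$ have positive valuation, for instance if $X\equiv Y\bmod t$ and $\nu(X)<1$. If $X\sim Y$ and $X'\sim Y'$, then $YY'=UXX'U'$ with invertible $U,U'$, and so
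\begin{equation}\label{product}
\nu(XX')=\nu(YY').
\end{equation}

\subsection{Breuil-Kisin-Fargues modules}
Put $\xi=[t]-p\in W(R)$, so that $W(R)/\xi=\oc$. We use the following classification (\cite{La2} for $p>2$; \cite[Theorem 17.5.2]{SW} and \cite[Sections 4 and 5.1]{ALB} for all $p$). Our $M$ is the prismatic Dieudonn\'e module twisted by $\varphi^{-1}$.

\begin{thm}\label{BKF}
There is an exact contravariant functor $M$ from Barsotti-Tate groups and finite flat $p$-group schemes over $\oc$ to $W(R)$-modules with a semilinear endomorphism $\varphi$, with the following properties.
\begin{enumerate}
\item $M=M(\Gamma)$ is free of rank $h$, and the submodule $\Fil M$ generated by $\varphi(M)$ contains $\xi M$. There are natural isomorphisms
\[
\Lie(\Gamma^\vee)\simeq\Fil M/\xi M,\qquad \omega_\Gamma\simeq M/\Fil M.
\]
Modulo $p$, the first identifies the Verschiebung with $\varphi$.
\item $M$ is an anti-equivalence of exact categories from finite flat group schemes killed by $p$ to finite free $R$-modules with a semilinear $\varphi$ whose linearization has cokernel killed by $t$. We have $M(\bZ/p\bZ)=R$. If $\varphi$ has matrix $D$ on $M(\cH)$, then it has matrix $t\,\tp D^{-1}$ on $M(\cH^\vee)$.
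\end{enumerate}
\end{thm}

The assertion on the Verschiebung comes from the comparison with the Dieudonn\'e crystal, as in \cite[Subsection 2.3]{Ha1}. Matrices act by $\varphi(\ue)=\ue D$ on a row $\ue$ of basis vectors. For $\cH$ and $D$ as in (2), the numbers
\[
\nu_1(\cH)=\nu(D),\qquad \nu_2(\cH)=\nu(D\varphi(D))
\]
are independent of the basis, and $p\nu_1\leq\nu_2\leq(p+1)\nu_1$. Applying (1) to an isogeny with kernel $\cH$ shows that $\omega_\cH$ is the cokernel of $D$. By (2), points $x\in\cH(\oc)$ correspond to $\varphi$-equivariant linear maps $f_x:M(\cH)\to R$. Since $R[1/t]$ is algebraically closed, a homomorphism which is bijective on points induces an isomorphism on $M(-)[1/t]$.

\begin{lem}\label{points}
The number $v(x)$ is the least valuation of an element in the image of $f_x$.
\end{lem}
\begin{proof}
Replacing $\cH$ by the subgroup generated by $x$, we may assume that it has order $p$. By \cite{OT} its ring is $\oc[X]/(X^p-aX)$, so $v(x)=\deg(\cH)/(p-1)$. A generator $m$ of $M(\cH)$ satisfies $\varphi(m)=a'm$ with $v(a')=\deg(\cH)$, and $f_x(m)^{p-1}=a'$.
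\end{proof}

\begin{lem}\label{frob}
Let $\cD\subseteq\Gamma[p]$ be a subgroup of order $p^d$. Let $\pi:\Gamma\to\Gamma/\cD$ be the projection and $V$ be the isogeny with $V\pi=p$. Then
\[
\nu_1(\Gamma[p]/\cD)=\nu_1(\cD^\vee)=\nu(dV)=1-v(d\pi).
\]
For $0<\delta\leq 1$, we have $\cD=\Ker(F)$ modulo $p^\delta$ if and only if this number is at most $1-\delta$.
\end{lem}
\begin{proof}
The elementary divisors of $dV=p(d\pi)^{-1}$ describe $\omega_{\Gamma[p]/\cD}$. The matrices of $d\pi$ and of $\varphi$ on $M(\cD)$ both have size $d$ and present $\omega_\cD$, so they have the same valuation. This gives the equalities. If $\cD=\Ker(F)$ modulo $p^\delta$, then $d\pi\equiv0$. Conversely, if $d\pi\equiv 0$, then $\pi^*$ kills all differentials of the formal group modulo $p^\delta$. Thus $\pi$ is given by series in the $p$-th powers of the coordinates, so $\Ker(F)\subseteq\cD$. The two groups have the same order.
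\end{proof}

Call a basis $\ue=(e_1,\ldots,e_h)$ of $M(\Gamma)$ \emph{adapted} if $\Fil M(\Gamma)$ is spanned by $e_1,\ldots,e_c,\xi e_{c+1},\ldots,\xi e_h$. Any lift of a basis of $\Lie(\Gamma^\vee)$ extends to an adapted basis. On $M(\Gamma[p])=M(\Gamma)/p$ we then have
\begin{equation}\label{normalform}
\varphi(\ue)=\ue\begin{pmatrix}P_1&P_2\\ tP_3&tP_4\end{pmatrix},\qquad
\begin{pmatrix}P_1&P_2\\ P_3&P_4\end{pmatrix}^{-1}=\begin{pmatrix}Q_1&Q_2\\ Q_3&Q_4\end{pmatrix}\in GL_h(R),
\end{equation}
with $P_1$ of size $c$. By Theorem \ref{BKF}, we may take $H=P_1$ and $H^*=\tp Q_4$. The formulas $P_1^{-1}=Q_1-Q_2Q_4^{-1}Q_3$ and $Q_4^{-1}=P_4-P_3P_1^{-1}P_2$ give $\nu(P_1)=\nu(Q_4)$. Together with (\ref{product}), this shows that $w$ and $\lambda$ are well defined, are invariant under duality and satisfy (\ref{compare}). For $w<1$ we have
\[
(p+1)\lambda=\max\{\nu(P_1\varphi(P_1)),\ \nu(\varphi(Q_4)Q_4)\}.
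\]

\subsection{Upper ramification and the Hodge-Tate map}\label{ram}
Choose coordinates on the formal group $\hat\Gamma$. For $j>0$, let $\bB(j)$ be the closed polydisc $v(X)\geq j$. The map $[p^n]^{-1}(\bB(j))\to\bB(j)$ is a finite \'etale Galois covering. The subgroup $\cG^j$ consists of the points of $\cG$ in the connected component of the origin (\cite{AM}, \cite{Ti2}). It is the Galois group of this component, and it decreases with $j$. Since $[p^{n-1}]$ maps this component onto the analogous one for $[p]$, we have
\begin{equation}\label{surj}
p^{n-1}\cG^j(\oc)=\cG[p]^j(\oc).
\end{equation}

\begin{thm}[\cite{Ti1}, Theorem 1.6; \cite{Fa}, Proposition 6]\label{TF}
For $0<j\leq p/(p-1)$, the orthogonal of $\cG[p]^j$ consists of the points $\chi$ of $\cG[p]^\vee$ with $v(\chi)>1/(p-1)-j/p$.
\end{thm}

We also need a duality at level $n$.

\begin{lem}\label{HTdual}
Let $j>1/(p-1)$ and $\chi\in\cG^\vee(\oc)$. Then $\chi$ is trivial on $\cG^j$ if and only if $v(\HT_n(\chi))>n+1/(p-1)-j$.
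\end{lem}
\begin{proof}
Extend $\chi$ to a homomorphism $\Gamma\to\mu_{p^\infty}$ over $\oc$ and view it as a function on $\hat\Gamma$. Its differential $\ell$ lifts $\HT_n(\chi)$.

If $\chi$ is trivial on $\cG^j$, its restriction to the component of the origin has the form $g\circ[p^n]$, and $g^{p^n}=\chi$ on $\bB(j)$. Conversely, let $g$ be an analytic $p^n$-th root of $\chi$ on $\bB(j)$ with $g(0)=1$. Then $\chi/(g\circ[p^n])$ is locally constant and agrees with $\chi$ on $\cG^j$, so $\chi$ is trivial there.

As $j>1/(p-1)$, the logarithm $Y$ of $\hat\Gamma$ identifies $\bB(j)$ with the polydisc $v(Y)\geq j$, and $\chi=\exp(\ell Y)$. The root $g$ must have Taylor series $\exp(p^{-n}\ell Y)$. This converges on the closed polydisc exactly when $v(\ell)-n+j>1/(p-1)$.
\end{proof}

\section{Level one canonical subgroup}

In this section $\cG=\Gamma[p]$ and $M=M(\cG)$.

\begin{thm}\label{levelone}
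We have $\lambda=\lambda(\cG)<p/(p+1)$ if and only if $\cG$ has a subgroup $\cC$ of order $p^d$ with
\begin{equation}\label{can}
\nu_2(\cG/\cC)<p,\qquad \nu_2(\cC^\vee)<p.
\end{equation}
Such a subgroup is unique, and we call it the canonical subgroup. It has the following properties.
\begin{enumerate}[(a)]
\item $\max\{\nu_2(\cG/\cC),\nu_2(\cC^\vee)\}=(p+1)\lambda$, $\nu_1(\cG/\cC)=w$ and $\deg(\cG/\cC)=\eta$. In particular, $\cC=\Ker(F)$ modulo $p^{1-w}$.
\item $\cC^\bot$ is the canonical subgroup of $\cG^\vee$.
\item A point $g$ of $\cG$ satisfies $v(g)\geq(1-\lambda)/(p-1)$ if it lies in $\cC$, and $v(g)\leq\lambda/(p(p-1))$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
We use (\ref{normalform}). For a $d\times c$ matrix $B$ over $R$, put
\begin{align*}
D_B&=P_1+P_2\varphi(B),& Y_B&=P_3+P_4\varphi(B),\\
D^*_B&=Q_4-\varphi(B)Q_2,& Y^*_B&=Q_3-\varphi(B)Q_1.
\end{align*}
Since the block matrices $(P_i)$ and $(Q_i)$ are mutually inverse, we have
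\begin{gather}
D_BQ_2+P_2D_B^*=0,\qquad Y_B^*P_2+D_B^*P_4=I,\label{id1}\\
Y_B^*D_{B'}+D_B^*Y_{B'}=\varphi(B'-B).\label{id2}
\end{gather}
Let $L_B$ be the span of $\ul=\ue\binom{I}{B}$ and put $\uf=(e_{c+1},\ldots,e_h)$. Then $L_B$ is $\varphi$-stable if and only if $BD_B=tY_B$. Suppose that this holds. Then $\varphi(\ul)=\ul D_B$, so $D_B$ is non-singular, and (\ref{id2}) gives $D_B^*B=-tY_B^*$. Moreover
\begin{equation}\label{triangular}
\varphi(\uf)=\ul P_2+\uf D',\qquad D'=tP_4-BP_2=t(D_B^*)^{-1},
\end{equation}
where the last equality follows from (\ref{id1}). Thus $M/L_B$ corresponds to a subgroup $\cC$ of order $p^d$, and the matrices of $M(\cG/\cC)$ and $M(\cC^\vee)$ are $D_B$ and $\tp D_B^*$.

\begin{lem}\label{perturb}
Write $D=D_{B'}$, $D^*=D^*_{B'}$ and $\Delta=B-B'$. Suppose
\[
\nu(D\varphi(D))<p,\quad \nu(\varphi(D^*)D^*)<p,\quad v(\Delta D)\geq1,\quad v(D^*\Delta)\geq 1.
\]
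Then $D_B\sim D$ and $D_B^*\sim D^*$.
\end{lem}
\begin{proof}
The matrices
\begin{equation}\label{twostep}
\begin{aligned}
\varphi(\Delta)D^{-1}&=\varphi(\Delta D)\,(D\varphi(D))^{-1},\\
(D^*)^{-1}\varphi(\Delta)&=(\varphi(D^*)D^*)^{-1}\varphi(D^*\Delta)
\end{aligned}
\end{equation}
have positive valuation. We have $D_B-D=P_2\varphi(\Delta)$ and $D_B^*-D^*=-\varphi(\Delta)Q_2$, and (\ref{id1}) gives $D^{-1}P_2=-Q_2(D^*)^{-1}$. Hence $D_B-D$ retains positive valuation after multiplication by $D^{-1}$ on either side. The same holds for $D_B^*-D^*$ and $(D^*)^{-1}$.
\end{proof}

Suppose $\lambda<p/(p+1)$. Put $m(B)=\min\{v(BP_1),v(Q_4B)\}$ and let $\mathcal{B}$ be the set of $B$ with $m(B)\geq1$. It is complete for $m$. By Lemma \ref{perturb} with $B'=0$, every $B\in\mathcal{B}$ satisfies $D_B\sim P_1$ and $D_B^*\sim Q_4$. Therefore
\[
T(B)=tY_BD_B^{-1}=-t(D_B^*)^{-1}Y_B^*
\]
lies in $\mathcal{B}$. For $B,B'\in\mathcal{B}$, the identity (\ref{id2}) gives
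\[
T(B)-T(B')=t(D_B^*)^{-1}\varphi(B-B')D_{B'}^{-1}.
\]
Here $Q_4(D_B^*)^{-1}$ and $D_{B'}^{-1}P_1$ are invertible over $R$. Applying (\ref{twostep}) to $P_1$ and $Q_4$, we find
\begin{align*}
m(T(B)-T(B'))&\geq 1+p\,m(B-B')-(p+1)\lambda\\
&\geq m(B-B')+p-(p+1)\lambda.
\end{align*}
So $T$ is a contraction. Its unique fixed point $B$ defines a subgroup $\cC$, which satisfies (\ref{can}) and (a) by (\ref{product}) and Lemma \ref{frob}.

Conversely, let $\cC$ satisfy (\ref{can}) and put $L=M(\cG/\cC)$. Since $\nu_1(\cC^\vee)<1$, the map $\varphi$ on $M/L$ vanishes modulo the maximal ideal. Hence $L$ is spanned by $e_1,\ldots,e_c$ modulo this ideal, and $L=L_{B'}$ for some $B'$. We have seen that $B'D_{B'}$ and $D^*_{B'}B'$ are divisible by $t$. Lemma \ref{perturb} with $B=0$ now gives $P_1\sim D_{B'}$ and $Q_4\sim D^*_{B'}$. Thus $\lambda<p/(p+1)$, and $B'$ is the fixed point of $T$ in $\mathcal{B}$. This proves the converse and uniqueness. The condition (\ref{can}) is self-dual, which gives (b).

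For (c), let $B$ be the fixed point and write $D=D_B$ and $D^*=D_B^*$. Let $(x,y)=f_g(\ue)$, split into rows of lengths $c$ and $d$, and put $z=f_g(\ul)=x+yB$. Then $g\in\cC$ if and only if $z=0$. Also $v(g)=\min\{v(x),v(y)\}$ by Lemma \ref{points}. From (\ref{normalform}) and (\ref{triangular}) we obtain
\[
x=\varphi(x)Q_1+\varphi(y)Q_3,\qquad \varphi(z)=zD,\qquad \varphi(y)=zP_2+yD'.
\]
By (\ref{twostep}), both $D'\varphi(D')$ and $D'\varphi(B)$ have valuation at least $(p+1)(1-\lambda)$. If $z=0$, then $\varphi^2(y)=yD'\varphi(D')$, so $v(g)=v(y)\geq(1-\lambda)/(p-1)$.

Suppose $z\neq0$. From $\varphi^2(z)=zD\varphi(D)$ we get $v(z)\leq\lambda/(p-1)$. Substituting the formula for $\varphi(y)$ into $zD=\varphi(x)+\varphi(y)\varphi(B)$ gives
\[
zP_1=\varphi(x)+yD'\varphi(B).
\]
Now $v(zP_1)=v(zD)=pv(z)$ and $v(x)\geq pv(g)$. Hence
\[
\frac{p\lambda}{p-1}\geq\min\{p^2v(g),\ v(g)+(p+1)(1-\lambda)\}.
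\]
As $1-\lambda>\lambda/p$, this forces $v(g)\leq\lambda/(p(p-1))$.
\end{proof}

We keep the notation $B,D,D^*,D',\ul,\uf$ for the rest of the section. Put $\Gamma_1=\Gamma/\cC$. Let $\pi_0:\Gamma\to\Gamma_1$ be the projection and $V_0$ be the isogeny with $V_0\pi_0=p$. By (b), $V_0^\vee$ is the projection of $\Gamma^\vee$ to its canonical quotient $\Gamma_1^\vee$, and $\pi_0^\vee$ is the complementary isogeny.

\begin{prop}\label{quotient}
Suppose $\lambda<1/(p+1)$. Then the invariants of $\Gamma_1$ are $p\lambda$, $pw$ and $p\eta$. If $V_1$ denotes the analogue of $V_0$ for $\Gamma_1$, then $\nu(dV_0\,dV_1)\leq(p+1)\lambda$.
\end{prop}
\begin{proof}
Lift $B$ to $W(R)$, and lift $\ul$ and $\uf$ accordingly. The submodule $M_1=M(\Gamma_1)$ of $M(\Gamma)$ has basis $(\ul,p\uf)$. Modulo $pM_1$, the matrix of $\varphi$ in this basis is
\[
\begin{pmatrix}D&0\\ J&D'\end{pmatrix}
\]
for some $J$. Since $t$ times its inverse is integral, so is $D^*JD^{-1}$. Since $v(D')>0$, the elements $\varphi(\ul)$ give a basis of the direct summand $\Fil M_1/\xi M_1$, and $\binom{D}{J}$ has a left inverse $(X_1\ X_2)$ over $R$.

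Write $\varphi(p\uf)\equiv\varphi(\ul)X$ modulo $(p,\xi)M_1$. Then $DX\equiv0$ and $JX\equiv D'$ modulo $t$, so we may take $X=X_2D'$. The Hasse-Witt matrix of $\Gamma_1$ in the basis $\varphi(\ul)$ is then lifted by
\[
H_1=\varphi(D)+X\varphi(J).
\]
The two matrices
\begin{align*}
\varphi(D)^{-1}X&=(D\varphi(D))^{-1}DX,\\
X\varphi(J)\varphi(D)^{-1}&=tX_2(\varphi(D^*)D^*)^{-1}\varphi(D^*JD^{-1})
\end{align*}
have valuation at least $1-(p+1)\lambda>0$. Hence $H_1\sim\varphi(D)\sim\varphi(H)$, and $\nu(H_1)=pw<1$. The same argument applies to $\Gamma^\vee$, and the first assertion follows.

By (\ref{normalform}), the map $d\pi_0^\vee:\Fil M_1/\xi M_1\to\Fil M(\Gamma)/\xi M(\Gamma)$ has matrix $D$ modulo $p$ in the bases $\varphi(\ul)$ and $(e_1,\ldots,e_c)$. Repeat the construction for $\Gamma_1$, with an adapted basis extending $\varphi(\ul)$. For its canonical projection $\pi_1$, the matrix of $d\pi_1^\vee$ is congruent modulo $p$ to a matrix $D_1\sim H_1\sim\varphi(D)$. By (\ref{product}), $\nu(DD_1)\leq(p+1)\lambda<1$. An elementary divisor of valuation less than one is detected modulo $p$, so $\nu(d\pi_0^\vee\,d\pi_1^\vee)\leq(p+1)\lambda$. Applying this to $\Gamma^\vee$ gives the second assertion.
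\end{proof}

The next result extends \cite[Proposition 16]{Fa} and its version in \cite{Ha1}, which assume that the Hodge height is less than $1/2$.

\begin{prop}\label{anti}
Suppose $\lambda<p/(p+1)$, and let $\cE$ be a subgroup with $\cG(\oc)=\cC(\oc)\oplus\cE(\oc)$. Then $\lambda(\Gamma/\cE)=\lambda/p$, and $\cG/\cE$ is the canonical subgroup of $(\Gamma/\cE)[p]$.
\end{prop}
\begin{proof}
The map $L_B\to M(\cE)$ becomes an isomorphism after inverting $t$. Hence $M(\cE)$ is spanned by $\ul$ and $\ul Z$, where $\ul Z$ is the image of $\uf$ and $Z$ has entries in $R[1/t]$. Put $W=ZD'$. By (\ref{triangular}), $D\varphi(Z)=P_2+W$. Using (\ref{id1}), we obtain
\begin{align*}
\varphi(W)&=-t^pQ_2(\varphi(D^*)D^*)^{-1}+(D^{-1}Z)\,D'\varphi(D'),\\
\varphi(D^{-1}Z)&=(D\varphi(D))^{-1}(P_2+W).
\end{align*}
Suppose $v(W)\leq0$. The first term of the first line has positive valuation and $v(D'\varphi(D'))>1$, so $pv(W)>v(D^{-1}Z)+1$. The second line gives $pv(D^{-1}Z)>v(W)-p$. Together these give $p^2v(W)>v(W)$, a contradiction. Thus $v(W)>0$.

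The image of $\varphi$ on $M(\cE)$ generates the span of $\ul D$ and $\ul(P_2+W)$. The matrix $(D\ P_2)$ is surjective, so this span is $L_B$. Hence $\varphi^*M(\cE)\simeq M(\cG/\cC)$ as $\varphi$-modules, and $\nu_2(\cE)=\nu_2(\cG/\cC)/p$. Dually, $\nu_2((\cG/\cE)^\vee)=\nu_2(\cC^\vee)/p$. The quotient of $(\Gamma/\cE)[p]$ by $\cG/\cE$ is isomorphic to $\cE$, so Theorem \ref{levelone} completes the proof.
\end{proof}

\section{Higher canonical subgroups}

We return to $\cG=\Gamma[p^n]$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{quotient}, we can divide by the canonical subgroup $n$ times, starting from $\Gamma_0=\Gamma$. This gives isogenies $\pi_i:\Gamma_i\to\Gamma_{i+1}$ and $V_i:\Gamma_{i+1}\to\Gamma_i$ with $V_i\pi_i=p$. For $i<n$, the invariants of $\Gamma_i$ are $p^i\lambda$, $p^iw$ and $p^i\eta$. Define
\[
\cC_i=\Ker(\pi_{i-1}\cdots\pi_0).
\]
Modulo $p^{1-p^iw}$, the isogeny $\pi_i$ is identified with the Frobenius, and $p^{n-1}w<1$ by (\ref{compare}). This proves the assertion on $\Ker(F^n)$. Since $\cG/\cC_n=\Ker(V_0\cdots V_{n-1})$, parts (a) and (b) follow from Theorem \ref{levelone}.

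For (d), we show by induction on $n$ that points $x$ of $\cC_n$ satisfy $v(x)\geq\beta$, and that points of $\cG$ with $v(x)>\alpha$ lie in $\cC_n$. The case $n=1$ is Theorem \ref{levelone} (c). Let $n\geq2$. All the points in question lie in $\hat\Gamma$, and the constants $\alpha,\beta$ for $\Gamma_1[p^{n-1}]$ are $p\alpha,p\beta$. In suitable coordinates $\pi_0(X)\equiv(X_1^p,\ldots,X_d^p)\bmod p^{1-w}$. Hence
\[
v(\pi_0x)\geq\min\{pv(x),\ 1-w+v(x)\},
\]
and $v(\pi_0x)=pv(x)$ if $v(x)<(1-w)/(p-1)$. Since $w<1/p$, we have $\alpha<\beta\leq(1-w)/(p-1)$.

If $x\in\cC_n$ had $v(x)<\beta$, then $v(\pi_0x)<p\beta$, contrary to the induction hypothesis. If $v(x)>\alpha$, then $v(p^{n-1}x)>\alpha$, so $p^{n-1}x\in\cC_1$ and $\pi_0x\in\Gamma_1[p^{n-1}]$. As $v(\pi_0x)>p\alpha$, induction gives $x\in\cC_n$. This proves (d).

It follows that the $p^i$-torsion of $\cC_n(\oc)$ is $\cC_i(\oc)$, since both are defined by $v(x)>\alpha$. Thus $\cC_n(\oc)$ has order $p^{nd}$, is killed by $p^n$ and has $p$-torsion of order $p^d$. This gives (c).

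We turn to (e). The main step is the following lemma.

\begin{lem}\label{upper}
If $j>j_0$, then $\cG^j\subseteq\cC_n$.
\end{lem}
\begin{proof}
Put $\Psi=V_0\cdots V_{n-2}$, which is the identity for $n=1$. Let $\Lambda$ and $\Lambda'$ be the matrices of $d\Psi$ and $dV_{n-1}$. Since $\nu(dV_i)=p^iw$, the inequality (\ref{compare}) gives
\begin{equation}\label{half}
2\nu(\Lambda)\leq \frac{2w(p^{n-1}-1)}{p-1}\leq\frac{(p+1)\lambda(p^{n-1}-1)}{p-1}<j.
\end{equation}
Grouping the $V_i$ in pairs and using Proposition \ref{quotient}, we also get
\begin{equation}\label{parity}
\nu(\Lambda)\leq\frac{\lambda(p^{n-1}-1)}{p-1}\quad(n\text{ odd}),\qquad
\nu(\Lambda\Lambda')\leq\frac{\lambda(p^n-1)}{p-1}\quad(n\text{ even}).
\end{equation}

Let $U=\Lambda^{-1}\bB(j)$, a polydisc in $\hat\Gamma_{n-1}$. Its points $Z$ satisfy $2v(Z)\geq2(j-\nu(\Lambda))>j$. So the terms of $\Psi$ of degree at least two have valuation greater than $j$ on $U$, and $\Psi$ maps $U$ isomorphically onto $\bB(j)$. In particular, $U$ is a connected component of the finite \'etale covering $\Psi^{-1}(\bB(j))$.

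Let $x\in\cG^j(\oc)$ and $e=\pi_{n-1}\cdots\pi_0(x)$. By the above, $e$ belongs to $\cE=\Ker(V_{n-1})$ and to the connected component of the origin in $V_{n-1}^{-1}(U)$. It suffices to show that $\chi(e)=1$ for every $\chi\in\cE^\vee(\oc)$.

The group $\cE^\vee$ is the canonical subgroup of $\Gamma_{n-1}^\vee[p]$. Hence, as a function on $\cE$, we have $\chi\equiv1\bmod p^s$ with $s=(1-p^{n-1}\lambda)/(p-1)$. The map $V_{n-1}:\hat\Gamma_n\to\hat\Gamma_{n-1}$ is a torsor under the connected part $\cE^0$. By flat descent, the integral power series on $\hat\Gamma_n$ which transform by $\chi$ under $\cE^0$ form an invertible module over the ring of $\hat\Gamma_{n-1}$, compatibly with reduction. Modulo $p^s$ this module contains $1$. So it contains a series $\psi\equiv1\bmod p^s$, which we normalize by $\psi(0)=1$.

Write $\psi^p=f\circ V_{n-1}$. As $s\leq1/(p-1)$, we have $f\equiv1\bmod p^{ps}$. The linear term $\ell$ of $f$ satisfies $\ell\Lambda'=p\,d\psi(0)$. Therefore
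\[
v(\ell)\geq ps,\qquad v(\ell\Lambda')\geq1+s.
\]
Use the first bound when $n$ is odd, and the second with $\ell\Lambda^{-1}=\ell\Lambda'(\Lambda\Lambda')^{-1}$ when $n$ is even. In both cases (\ref{parity}) yields
\[
v(\ell\Lambda^{-1})\geq p/(p-1)-j_0.
\]
So the linear term of $f$ has valuation greater than $p/(p-1)$ on $U$. By (\ref{half}), the higher terms have valuation greater than $ps+j$, and $ps+j_0\geq p/(p-1)$.

Thus $f=g^p$ for an analytic function $g$ on $U$ with $g(0)=1$. The function $\psi/(g\circ V_{n-1})$ on $V_{n-1}^{-1}(U)$ has $p$-th power $1$, so it is locally constant. Its values at $0$ and $e$ are $1$ and $\chi(e)$. Hence $\chi(e)=1$.
\end{proof}

We have $1/(p-1)-j_1/p=\alpha$. So Theorem \ref{TF}, together with Theorem \ref{levelone} for the dual, gives $\cG[p]^{j_1}=\cC_1$. By Lemma \ref{upper} and (\ref{surj}), the subgroup $\cG^{j_1}$ of $\cC_n$ satisfies $p^{n-1}\cG^{j_1}=\cC_1$ on points. Since $\cC_n(\oc)$ is free over $\bZ/p^n\bZ$, it follows that $\cG^{j_1}=\cC_n$. With Lemma \ref{upper}, this proves (e).

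Finally, apply (e) and Lemma \ref{HTdual} to $\cG^\vee$, and use (b). We obtain $\cC_n=\{x\mid v(\HT_n(x))>b'\}$ whenever
\[
n-1+\frac{\lambda}{p-1}\leq b'<\min\Bigl\{n,\ n+\frac1{p-1}-j_0\Bigr\}.
\]
Taking the intersection over $b'<b$ gives (f).
\end{proof}

The hypothesis of Theorem \ref{main} is characterized by the top graded piece of $\cC_n$.

\begin{prop}\label{converse}
We have $\lambda(\cG)<r_n$ if and only if there is a subgroup $\cD$ with $\cD(\oc)\simeq(\bZ/p^n\bZ)^d$ such that $\cD/\cD_{n-1}$ satisfies (\ref{can}) as a subgroup of $p^{-1}\cD_{n-1}/\cD_{n-1}$. Here $\cD_i$ is the closure of $\cD(\oc)[p^i]$. In this case $\cD=\cC_n$.
\end{prop}
\begin{proof}
If $\lambda<r_n$, then $\cC_n$ has this property by construction. Conversely, given $\cD$, put $\Gamma_i=\Gamma/\cD_i$. By Theorem \ref{levelone}, $\lambda(\Gamma_{n-1})<p/(p+1)$ and its canonical subgroup is $\cD_n/\cD_{n-1}$.

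Suppose that $\cD_{i+1}/\cD_i$ is the canonical subgroup of $\Gamma_i[p]$ for some $i\geq1$. Since $\cD(\oc)$ is free, $\cE=p^{-1}\cD_{i-1}/\cD_i$ is a complement to it on points. Multiplication by $p$ identifies $\Gamma_i/\cE$ with $\Gamma_{i-1}$, and $\Gamma_i[p]/\cE$ with $\cD_i/\cD_{i-1}$. By Proposition \ref{anti}, the latter is canonical and $\lambda(\Gamma_{i-1})=\lambda(\Gamma_i)/p$. Descending induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(1) If $p^{n-1}w\leq1-\delta$, then $\lambda\leq w<r_n$ and we may take $\cD=\cC_n$. Conversely, given $\cD$, the group $\cD/\cD_{n-1}$ is the Frobenius kernel of $\Gamma/\cD_{n-1}$ modulo $p^\delta$. By Lemma \ref{frob} and $(p+1)(1-\delta)<p$, it satisfies (\ref{can}). Thus $\lambda<r_n$ and $\cD=\cC_n$. Lemma \ref{frob} also gives $p^{n-1}w=w(\Gamma_{n-1})\leq1-\delta$.

(2) We use induction on $n$, the case $n=1$ being contained in (1). Let $n\geq2$ and let $\cD$ equal $\Ker(F^n)$ modulo $p^\delta$. Its points $x$ satisfy $v(x)\geq\delta/p^n$. Since $[p]$ factors through $F$ modulo $p$, we have $v(px)\geq\min\{1,pv(x)\}$, and hence $v(p^{n-1}x)\geq\delta/p$. This exceeds $\alpha$, because $\lambda<1/(p+1)<\delta$. So $p^{n-1}\cD\subseteq\cC_1$.

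The subgroup $\cD^\bot$ is $\mathrm{Im}(V^n)=\Ker(F^n)$ in $\cG^\vee$ modulo $p^\delta$. By the same argument, $p^{n-1}\cD^\bot$ lies in the canonical subgroup of $\cG^\vee[p]$. By Theorem \ref{levelone} (b), this means $\cC_1\subseteq\cD$. Now $\cD/\cC_1$ is a subgroup of $\Gamma_1[p^{n-1}]$ which equals $\Ker(F^{n-1})$ modulo $p^{\min\{\delta,1-w\}}$. As $1-w>1/2$, the induction hypothesis gives $\cD/\cC_1=\cC_n/\cC_1$.
\end{proof}

\begin{rmk}\label{sharp}
Let $E$ be an elliptic curve with Hodge height $0<\lambda\leq r_n$. The Newton polygon of $[p]$ passes through $(1,1)$, $(p,\lambda)$ and $(p^2,0)$. It shows that $E[p]$ has at least $p^2-p$ points of valuation $\alpha$, and that the largest valuation of a point of order $p^n$ is $\beta$. For $\lambda<r_n$, the interval in (d) is therefore exact. So is the one in (e), since the map $r\mapsto\min\{1+r,\lambda+pr,p^2r\}$, iterated $n$ times, sends $\alpha,\beta$ to $j_0,j_1$. Lemma \ref{HTdual} then gives the same for (f).

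For $\lambda=r_n$ we have $\alpha=\beta$, and no lower ramification subgroup of $E[p^n]$ is cyclic of order $p^n$. Taking products with copies of $\mu_{p^n}$ and $\bZ/p^n\bZ$ shows that $r_n$ is optimal for every $h$ and $d$.
\end{rmk}

\section{Canonical subgroups in families}\label{families}

\begin{proof}[Proof of Corollary \ref{rigid}]
The number $\theta=1/(p^{n-1}(p^2-1))$ lies strictly between $\alpha$ and $\beta$ whenever $\lambda<r_n$. Locally on $\frX$, let $f_1,\ldots,f_m$ generate the augmentation ideal of $\frG$. The locus $C$ where all $v(f_i)\geq\theta$ and the locus where some $v(f_i)\leq\theta$ form an admissible covering of $G|_U$. They are disjoint by Theorem \ref{main} (d). So $C$ is open and closed, hence finite \'etale over $U$, and it has the required fibers.

Suppose that $U=X$ and $\frX=\Spf(S)$ is normal. After localizing, choose functions on $\frG$ lifting a basis of the ring of $\Ker(F^n)$ on the special fiber. They form a basis of the ring of $\cC_n(\frG_x)$ for every $x$, and hence a basis of $\cO(C)$ over $S[1/p]$. The coordinates of any element of $\cO(\frG)$ in this basis take integral values at all points, so they lie in $S$. Thus the image of $\cO(\frG)$ in $\cO(C)$ is free over $S$, and it defines the desired subgroup.
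\end{proof}

For Theorem \ref{integral}, let $\Gamma$ be a Barsotti-Tate group over $S$ with free Lie algebra of rank $d$. Its formal completion $\hat\Gamma$ is a formal Lie group (\cite{Me}). Let $A\in M_d(S)$ lift the matrix of the Verschiebung in a basis $\partial_1,\ldots,\partial_d$ of the Lie algebra modulo $p$. Write $X^{(p)}$ for the column vector $(X_i^p)$.

\begin{lem}\label{pseries}
In suitable coordinates on $\hat\Gamma$,
\[
[p](X)=A\,U(X^{(p)})+\sum_jX_j^{p^2}K_j(X)+p\,g(X),
\]
where $U,K_j,g$ are vectors of power series over $S$, $g(0)=0$ and $U(Y)\equiv Y$ modulo terms of degree at least two.
\end{lem}
\begin{proof}
We work over $\bar S=S/p$. By \cite[Section 7]{SGA3}, the linear dual of the ring of $\Ker(F)$ is
\[
\mathfrak u=\bar S[\partial_1,\ldots,\partial_d]\big/\bigl(\partial_j^p-\textstyle\sum_iA_{ij}\partial_i\bigr),
\]
with basis the monomials $\partial^\gamma$ having all $\gamma_i<p$. The Verschiebung corresponds to the $p$-th power map of $\mathfrak u$. Let $X_i:\mathfrak u\to\bar S$ be the coefficient of $\partial_i$ in this basis, and lift these functions to coordinates on $\hat\Gamma$.

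We claim that $X(\partial^\gamma)\in A\bar S^d$ for every monomial of degree at least two. This vector is zero if all $\gamma_i<p$, and it is a column of $A$ if $\partial^\gamma=\partial_j^p$. In the remaining cases, a relation of $\mathfrak u$ expresses $\partial^\gamma$ by monomials of smaller degree which is still at least two. The claim follows by induction.

Now $X\circ V$ takes the value $X(\partial^{p\gamma})$ on $\partial^\gamma\otimes1$. So $V(Y)\equiv A\,U(Y)$ modulo $(Y_1^p,\ldots,Y_d^p)$ for some $U$ as stated. The lemma follows from $[p]=V\circ F$ over $\bar S$.
\end{proof}

\begin{prop}\label{subscheme}
Suppose that $a\in\okey$ kills the cokernel of $A$ modulo $p$ and $v(a)<p/(p+1)$. Put $\mu=p/a$. Then $\Gamma[p]$ has a unique finite locally free closed subscheme $\cC$ which contains the zero section and equals $\Ker(F)$ over $S/\mu$. It is a subgroup scheme.
\end{prop}
\begin{proof}
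There is a matrix $\hat A$ with $A\hat A\equiv a\bmod p$. Multiplying it by a matrix congruent to $1$ modulo $\mu$, we may assume $A\hat A=a$. Then $A$ is invertible over $S[1/p]$. Let $\varpi$ be a uniformizer of $K$. It divides both $\mu$ and $\tau=\mu^p/a$.

Let $I$ be the free $S$-module on the monomials $X^\gamma\neq1$ with all $\gamma_i<p$. For $r=(r_i)\in I^{\oplus d}$, put
\[
\cO_r=S\langle X_1,\ldots,X_d\rangle/(X_i^p-\mu r_i).
\]
The map $T_i\mapsto X_i^p-\mu r_i$ makes $S\langle X\rangle$ free over $S\langle T\rangle$ on $1$ and these monomials, since this holds modulo $\mu$. So $\cO_r=S\oplus I$ as a module, $I$ is its augmentation ideal, and the $X_i$ are topologically nilpotent in it. By Nakayama's lemma, a subscheme as in the proposition is the same as an $r$ with $[p](X)=0$ in $\cO_r$.

In $\cO_r$, the $p$-th power of every element of $I$ lies in $\mu I$. Write $r_j^p=\mu\rho_j(r)$. Then $X_j^{p^2}=\mu a\tau\rho_j(r)$, and Lemma \ref{pseries} gives $[p](X)=\mu A(r-\Theta(r))$ in $\cO_r$, where
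\[
\Theta(r)=\bigl(r-\mu^{-1}U(\mu r)\bigr)-\tau\hat A\sum_j\rho_j(r)K_j(X)-\hat Ag(X)\in I^{\oplus d}.
\]

Suppose $r\equiv r'\bmod\varpi^m$ with $m\geq0$. The multiplications of $\cO_r$ and $\cO_{r'}$ then agree modulo $\mu\varpi^m$. By the binomial formula, $r_j^p$ and $r_j'^p$ also agree modulo $\mu\varpi^m$, so $\rho_j(r)\equiv\rho_j(r')\bmod\varpi^m$. The first term of $\Theta$ is $\mu$ times a series in $r$, the second has the factor $\tau$, and the third depends on $r$ only through the multiplication. Hence $\Theta(r)\equiv\Theta(r')\bmod\varpi^{m+1}$. Thus $\Theta$ has exactly one fixed point, which proves existence and uniqueness.

Finally, let $x$ be the tautological point of $\cC$ over $S'=\cO(\cC)$. The translate $\cC_{S'}-x$ contains the zero section and equals $\Ker(F)$ modulo $\mu$. By uniqueness over $S'$, it is $\cC_{S'}$. So $\cC$ is stable under subtraction.
\end{proof}

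\begin{proof}[Proof of Theorem \ref{integral}]
The truncation maps between the stacks of truncated Barsotti-Tate groups are smooth and surjective (\cite[Th\'eor\`eme 4.4]{Il}; see \cite[Section 1]{La1}). So $\cG$ extends to a Barsotti-Tate group over the $p$-adic completion of a faithfully flat ind-\'etale $S$-algebra. The asserted uniqueness provides descent data modulo every power of $p$. Hence we may assume $\cG=\Gamma[p^n]$, and likewise that the Lie algebras which occur are free.

Proposition \ref{subscheme} gives $\cC_1$ and its uniqueness. Let $n\geq2$. Modulo $\mu$ we have $\Gamma/\cC_1\simeq\Gamma^{(p)}$. So a lift $A_1$ of its Verschiebung matrix is congruent modulo $\mu$ to the entrywise power $A^{(p)}$, and $A_1\hat A^{(p)}\equiv a^p\bmod\mu$. Since $v(a)<1/(p+1)$, the element $\mu/a^p$ is divisible by $\varpi$. Hence $a^p$ kills the cokernel of $A_1$, and $v(a^p)<r_{n-1}$. Chains for $\Gamma[p^n]$ and $a$ correspond, by division by $\cC_1$, to chains for $(\Gamma/\cC_1)[p^{n-1}]$ and $a^p$. The theorem follows by induction on $n$.
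\end{proof}

\end{document}
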